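\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\D}{\mathtt{D}}

\begin{document}
\title{A Short Proof of the Attainability of Time-Periodic Flow Past an Oscillating Body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rigid body in an unbounded Navier--Stokes liquid is brought from rest to a small periodic oscillation without spin. Galdi and Hishida proved that the liquid then converges, at explicit rates, to the corresponding time-periodic flow. We give a simpler proof of their theorem, which needs no large-time theory of the non-autonomous Oseen operator. An explicit test function reduces the drift to a small, compactly supported perturbation, after which the classical $L^q$-$L^r$ estimates of the Stokes semigroup suffice.
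\end{abstract}

\section{Introduction}

Let a rigid body $\mathscr B$ be surrounded by a Navier--Stokes liquid occupying a smooth exterior domain $\Omega\subset\mathbb R^3$. Both are at rest until $t=0$. The body then begins to translate, and from $t=1$ onward it repeats a closed path with period $\mathcal T$. One asks whether the liquid settles into a flow of the same period. When the terminal velocity is constant instead of oscillating, this is Finn's starting problem \cite{Fi}, solved by Galdi, Heywood and Shibata \cite{GHS}. For small oscillations the question was answered affirmatively by Galdi and Hishida \cite{GH}. Our purpose is to prove their theorem by simpler means.

To formulate the problem, write the velocity of $\mathscr B$ as $\eta(t)=h(t)\xi(t)$, where
\begin{gather}
\xi\in W^{3,2}(0,\mathcal T;\mathbb R^3)\ \text{is $\mathcal T$-periodic},\qquad \int_0^{\mathcal T}\xi(t)\,dt=0,\label{osc}\\
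h\in C^1(\mathbb R;[0,1]),\qquad h=0\ \text{on }(-\infty,0],\qquad h=1\ \text{on }[1,\infty).\label{transi}
\end{gather}
In a frame attached to the body, the velocity $u$ and pressure $p_u$ satisfy
\begin{equation}\label{NS}
\begin{gathered}
\partial_tu+u\cdot\nabla u=\Delta u+\eta\cdot\nabla u-\nabla p_u,\qquad \Div u=0\quad\text{in }\Omega,\\
u|_{\partial\Omega}=\eta,\qquad u\to0\ \text{as }|x|\to\infty,
\end{gathered}
\end{equation}
with $u(0)=0$. For small $\xi$, Galdi \cite{Ga} constructed a $\mathcal T$-periodic solution $v$ of \eqref{NS} with $\xi$ in place of $\eta$. The difference $w=u-hv$ vanishes initially, on $\partial\Omega$ and at infinity, and it obeys
\begin{equation}\label{perturbed}
\partial_tw=\Delta w+\eta\cdot\nabla w-\nabla p_w+f-\Div(Fw),\qquad \Div w=0,
\end{equation}
where
\[
f=-h'v+(h-h^2)(v-\xi)\cdot\nabla v,\qquad Fw=w\otimes w+h(w\otimes v+v\otimes w).
\]
Attainability means that $w(t)\to0$ as $t\to\infty$.

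There are two obstacles. The drift $\eta\cdot\nabla w$ depends on time and does not decay, and $v$ is only $O(|x|^{-1})$, which is the scale-critical rate. For the first, Galdi and Hishida use Hishida's large-time theory \cite{Hi18,Hi20} of the evolution operator $T(t,s)$ of the system $\partial_tw=P(\Delta w+\eta\cdot\nabla w)$, including an endpoint gradient estimate in $L^{3,1}$. For the second, they solve a weak form of the problem by Yamazaki's duality method \cite{Y} and then recover the integral equation. Decay in $L^\infty$ comes from a further argument based on Koba \cite{Ko}. Later work on related problems \cite{Ta,Hi22,As} also rests on large-time estimates of $T(t,s)$.

We use none of these estimates. Since $\xi$ has mean zero, the body never moves far. We can therefore glue a Stokes flow near $\mathscr B$ to its translate by the displacement of $\mathscr B$, which absorbs the drift exactly away from the body. The error is small and compactly supported, and it obeys the same estimate as the term $v\otimes w$ (Proposition \ref{drift}). Thus the first obstacle reduces to the second. The second is removed by splitting a time integral at one point (Lemma \ref{meyer}). A single contraction argument then solves the integral equation itself, and decay in $L^\infty$ follows from smoothing over a unit time interval.

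The splitting argument is due to Meyer \cite{Me}; it gives the dual form of Yamazaki's estimate. Removing the drift far from the body by a bounded translation is an idea that Galdi \cite{Ga} used to find the spatial decay of $v$; see also \cite{Hi22}. Problems with moving boundaries are often compared with the Stokes problem through a change of variables. This produces second-order perturbations, which are treated by estimates of maximal regularity type \cite{ES,FT}. We avoid such estimates by measuring the displacement from the final time, in the spirit of the classical method of frozen coefficients \cite{T}.

Section 2 states the theorem. Section 3 recalls the facts we need about $v$ and the Stokes semigroup and proves the two tools just described. Section 4 contains the proof of the theorem.

\medskip\noindent
{\bf Notation.} Function spaces are over $\Omega$ unless otherwise indicated. We write $\|\cdot\|_r$ for the norm of $L^r$, $\langle\cdot,\cdot\rangle$ for the integral pairing, $P$ for the Helmholtz projection, and $L^r_\sigma=PL^r$, $L^{r,\infty}_\sigma=PL^{r,\infty}$. For $1<r\le\infty$ the weak space $L^{r,\infty}$ is normed by
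\[
\|u\|_{r,\infty}=\sup_{0<|E|<\infty}|E|^{1/r-1}\int_E|u|\,dx,
\]
so that $L^{\infty,\infty}=L^\infty$. We use H\"older's inequality in these spaces, real interpolation \cite{BL}, and the inequality
\begin{equation}\label{interpo}
\|u\|_r\le C\|u\|_{r_0,\infty}^{1-\theta}\|u\|_{r_1,\infty}^{\theta},\qquad
\frac1r=\frac{1-\theta}{r_0}+\frac\theta{r_1},\quad 1<r_0<r<r_1\le\infty.
\end{equation}
Unless more is said, measurability and time integrals of functions with values in a weak space are understood in a sum of two Lebesgue spaces containing it. Throughout,
\[
\tau=t-s,\qquad \gamma(a,r)=\frac32\Big(\frac1a-\frac1r\Big).
\]
Constants $C$ depend only on $\Omega$, $\mathcal T$ and the exponents involved.

\section{Statement of Main Results}

Duhamel's formula puts \eqref{perturbed} in the form
\begin{equation}\label{int-eq}
\begin{gathered}
w(t)=w_0(t)-\int_0^tT(t,s)P\Div(Fw)(s)\,ds,\\
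w_0(t)=\int_0^tT(t,s)Pf(s)\,ds.
\end{gathered}
\end{equation}

\begin{theorem}[Galdi and Hishida \cite{GH}]\label{main}
Assume \eqref{osc} and \eqref{transi}, and set $|h'|_0=\sup|h'|$. Let $0<\varepsilon<1/4$ and $q_0=3/(2\varepsilon)$. There are constants $\delta,C>0$, depending only on $\varepsilon$, $\Omega$ and $\mathcal T$, such that whenever
\begin{equation}\label{small}
\D:=\|\xi\|_{W^{3,2}(0,\mathcal T)}\le\frac{\delta}{1+|h'|_0},
\end{equation}
equation \eqref{int-eq} has exactly one solution $w\in C_{w^*}((0,\infty);L^{3,\infty}_\sigma)$ for which the following hold.
\begin{enumerate}
\item For every $t>0$, \eqref{int-eq} holds in $L^{3,\infty}_\sigma$, and the integral containing $Fw$ is a Bochner integral in that space.
\item $\|w(t)\|_{3,\infty}\to0$ as $t\to0$.
\item $\|w(t)\|_{3,\infty}\le C(1+|h'|_0)\D$ for all $t\ge0$.
\item As $t\to\infty$, we have $\|w(t)\|_{q_0,\infty}=O(t^{-1/2+\varepsilon})$ and
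\begin{equation}\label{decay}
\|w(t)\|_q=\begin{cases}O(t^{-1/2+3/(2q)}),&3<q<q_0,\\ O(t^{-1/2+\varepsilon}),&q_0<q\le\infty.\end{cases}
\end{equation}
\end{enumerate}
In fact, $w$ is the only solution with $\sup_t\|w(t)\|_{3,\infty}\le\delta_0$, where $\delta_0$ depends only on $\Omega$ and $\mathcal T$, and $C\delta\le\delta_0$.
\end{theorem}

\begin{remark}
The last sentence is the sense of uniqueness established in \cite[Lemma 4.2]{GH}. The factor $1+|h'|_0$ in item 3 also arises in that paper, where it is included in the constant.
\end{remark}

\begin{remark}
Periodicity enters the proof only through \eqref{vf} and \eqref{disp} below. The theory in \cite{Hi18,Hi20} covers large velocities, unbounded displacements and rotation. Our argument does not reproduce that theory; it shows that Theorem \ref{main} can be proved without it.
\end{remark}

\section{Preparatory Results}

The first proposition supplies the flow $v$ that appears in the statement of the theorem.

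\begin{proposition}[\cite{Ga}]
There is $\varepsilon_0\in(0,1]$ such that, if \eqref{osc} holds and $\D<\varepsilon_0$, then \eqref{NS} with $\xi$ in place of $\eta$ has a regular $\mathcal T$-periodic solution $v$ with
\[
(1+|x|)|v(x,t)|+(1+|x|^2)|\nabla v(x,t)|\le C\D .
\]
\end{proposition}

We assume $\D<\varepsilon_0$ from now on. Then $f(t)=0$ for $t\ge1$, and
\begin{equation}\label{vf}
\|v(t)\|_{r,\infty}\le C\D\quad(3\le r\le\infty),\qquad \|f(t)\|_{3,\infty}\le C(1+|h'|_0)\D.
\end{equation}
Since $\eta$ integrates to zero over each period contained in $[1,\infty)$, we also have
\begin{equation}\label{disp}
|\eta(t)|\le C\D,\qquad \Big|\int_s^t\eta(\lambda)\,d\lambda\Big|\le C\D\min\{1,\tau\}\qquad(t\ge s\ge0).
\end{equation}

The only large-time estimates we quote are the classical ones for the Stokes operator $A=-P\Delta$, with domain $W^{2,k}\cap W^{1,k}_0\cap L^k_\sigma$.

\begin{proposition}[\cite{BS,I,MS}]
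Let $1<m\le k<\infty$. The operator $-A$ generates a bounded analytic semigroup on $L^k_\sigma$, and its graph norm is equivalent to the norm of $W^{2,k}$. For $\tau>0$ and $\varphi\in L^m$,
\begin{align}
\|e^{-\tau A}P\varphi\|_k&\le C\tau^{-\gamma(m,k)}\|\varphi\|_m,\label{S0}\\
\|\nabla e^{-\tau A}P\varphi\|_k&\le C\tau^{-1/2-\gamma(m,k)}\|\varphi\|_m\qquad\text{if }k<3.\label{S1}
\end{align}
\end{proposition}

Analyticity and \eqref{S0} give, for all $1<m\le k<\infty$,
\begin{equation}\label{S2}
\|e^{-\tau A}P\varphi\|_{W^{j,k}}\le C(1+\tau^{-j/2})\tau^{-\gamma(m,k)}\|\varphi\|_m\qquad(j=1,2).
\end{equation}

The drift is a first-order perturbation of $A$ that is Lipschitz in time. Hence standard parabolic theory \cite[Chapter 5]{T} defines $T(t,s)$ as a strongly continuous evolution operator on each $L^a_\sigma$, $1<a<\infty$, and $u=T(\cdot,s)g$ is a classical solution of $u'+Au=P(\eta\cdot\nabla u)$ for $t>s$. On bounded time intervals it has the usual smoothing properties (cf.\ \cite{HR}), whose proof we recall. Operators ending in $\Div$ are defined first on $C_0^\infty$ and then extended by continuity.

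\begin{lemma}\label{local}
Let $1<a<\infty$, $a\le r\le\infty$ and $0<\tau\le N$. Then
\begin{equation}\label{loc}
\begin{split}
\|T(t,s)Pg\|_r&\le C_N\tau^{-\gamma(a,r)}\|g\|_a,\\
\|T(t,s)P\Div G\|_r&\le C_N\tau^{-1/2-\gamma(a,r)}\|G\|_a.
\end{split}
\end{equation}
The same estimates hold with weak norms on both sides.
\end{lemma}

\begin{proof}
The function $u=T(\cdot,s)Pg$ satisfies
\[
u(t)=e^{-\tau A}Pg+\int_s^te^{-(t-\lambda)A}P(\eta\cdot\nabla u)(\lambda)\,d\lambda .
\]
By \eqref{S0}, \eqref{S2} and the singular Gronwall inequality,
$\|u(t)\|_a+\tau^{1/2}\|\nabla u(t)\|_a\le C_N\|g\|_a$.
The Gagliardo--Nirenberg inequality gives the first estimate when $1/a-1/r<1/3$. The adjoint $T(t,s)^*$ solves the same problem backward in time with drift $-\eta$, so its gradient bound gives the second estimate when $r=a$. The other exponents follow from the evolution property, and the weak versions from real interpolation.
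\end{proof}

Next comes Meyer's splitting argument \cite{Me}.

\begin{lemma}\label{meyer}
Let $1<p<3$ and $1/q=1/p-1/3$. Suppose that, for $s$ in an interval $J\subset(0,t)$,
\[
\|y(s)\|_{r,\infty}\le M\tau^{-1/2-\gamma(p,r)}\qquad\text{for }r=p\text{ and }r=2q.
\]
Then $\big\|\int_Jy(s)\,ds\big\|_{q,\infty}\le CM$.
\end{lemma}

\begin{proof}
Let $|E|=\rho^3$. Using $r=p$ when $\tau<\rho^2$ and $r=2q$ otherwise, we get
\begin{align*}
\int_J\int_E|y|\,dx\,ds&\le M\rho^{3-\frac3p}\int_0^{\rho^2}\tau^{-\frac12}\,d\tau
+M\rho^{3-\frac3{2q}}\int_{\rho^2}^\infty\tau^{-1-\frac3{4q}}\,d\tau\\
&=(2+4q/3)\,M\,|E|^{1-1/q}.\qedhere
\end{align*}
\end{proof}

The following proposition deals with the drift for all times.

\begin{proposition}\label{drift}
There are a compact set $K\subset\overline\Omega$, depending only on $\Omega$ and $\mathcal T$, and linear operators $U(t,s)$, $Q(t,s)$ such that
\begin{equation}\label{param}
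T(t,s)P=U(t,s)+\int_s^tQ(t,\lambda)\,1_K\,T(\lambda,s)P\,d\lambda
\end{equation}
and, for $3/2<a\le r<\infty$ and all $t>s\ge0$,
\begin{align}
\|U(t,s)g\|_r&\le C\tau^{-\gamma(a,r)}\|g\|_a,\label{U0}\\
\|U(t,s)\Div G\|_r&\le C\tau^{-1/2-\gamma(a,r)}\|G\|_a,\label{U1}\\
\|Q(t,s)g\|_r&\le C\D\,\tau^{-1/2-\gamma(a,r)}\|g\|_a.\label{Q}
\end{align}
Identity \eqref{param} may be applied to $g$ and to $\Div G$ whenever $g,G\in L^a$. The estimates also hold with weak norms on both sides.
\end{proposition}

\begin{proof}
{\em The test function.} Fix $t>0$ and $\varphi\in C_0^\infty(\Omega)^3$. For $0\le s<t$ put
\[
\psi(s)=e^{-\tau A}P\varphi,\qquad \nabla\pi=(I-P)\Delta\psi,\qquad b(s)=-\int_s^t\eta(\lambda)\,d\lambda.
\]
A subscript $b$ denotes translation, as in $\psi_b(x,s)=\psi(x+b(s),s)$. Let $\mathcal L=\partial_s+\Delta-\eta(s)\cdot\nabla$ be the operator of the adjoint problem. Since $\partial_s\psi+\Delta\psi=\nabla\pi$ and $b'=\eta$,
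\begin{equation}\label{two}
\mathcal L\psi=\nabla\pi-\eta\cdot\nabla\psi,\qquad \mathcal L\psi_b=\nabla\pi_b.
\end{equation}
Thus $\psi$ has the right boundary values, while $\psi_b$ solves the right equation. We glue the two together.

By \eqref{disp} there is $\ell=\ell(\Omega,\mathcal T)$ with $|b|\le\ell$ and $\mathbb R^3\setminus\Omega\subset\{|x|<\ell\}$. On $S=\{|x|>2\ell\}$ define
\[
\Theta(x,s)=\int_0^1\psi(x+\theta b(s),s)\times b(s)\,d\theta.
\]
As $\Div\psi=0$, we have $\curl(\psi\times b)=b\cdot\nabla\psi$, and so $\curl\Theta=\psi_b-\psi$. Fix a smooth function $\chi$ supported in $S$, with $\chi=1$ for $|x|\ge3\ell$, and set
\[
\Phi=\psi+\curl(\chi\Theta)=(1-\chi)\psi+\chi\psi_b+\nabla\chi\times\Theta.
\]
This field is solenoidal and equals $\psi$ near $\partial\Omega$. By \eqref{two},
\begin{equation}\label{LPhi}
\mathcal L\Phi=\nabla\big(\pi+\chi(\pi_b-\pi)\big)+R,
\end{equation}
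where
\begin{align*}
R={}&-(1-\chi)\,\eta\cdot\nabla\psi-(\pi_b-\pi)\nabla\chi\\
&+\big(2\nabla\chi\cdot\nabla+\Delta\chi-\eta\cdot\nabla\chi\big)(\psi_b-\psi)+\mathcal L(\nabla\chi\times\Theta).
\end{align*}
Every term of $R$ is supported in $K=\overline\Omega\cap\{|x|\le3\ell\}$.

\smallskip
{\em Estimates.} Let $1<m\le k<\infty$. We have
\begin{equation}\label{Phi}
\|\Phi\|_k\le C\|\psi\|_k,\qquad \|\nabla\Phi\|_k\le C\|\nabla\psi\|_k .
\end{equation}
For the second bound, the terms with no derivative on $\psi$ are controlled by Poincar\'e's inequality on $\Omega\cap\{|x|<4\ell\}$, since $\psi|_{\partial\Omega}=0$.

To estimate $R$, apply $\|u_b-u\|_{L^k(S)}\le|b|\,\|\nabla u\|_k$ to $u=\psi,\nabla\psi,\pi$, and note that
\begin{gather*}
\|\Theta\|_{W^{2,k}(S)}\le C|b|\,\|\psi\|_{W^{2,k}},\qquad
\|\partial_s\Theta\|_{L^k(S)}\le|b|\,\|\partial_s\psi\|_k+C|\eta|\,\|\psi\|_{W^{1,k}},\\
\|\partial_s\psi\|_k+\|\nabla\pi\|_k\le C\|\psi\|_{W^{2,k}}.
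\end{gather*}
Together with \eqref{disp} and \eqref{S2}, these bounds give
\begin{equation}\label{R0}
\begin{split}
\|R\|_k&\le C\big(|\eta|\,\|\psi\|_{W^{1,k}}+|b|\,\|\psi\|_{W^{2,k}}\big)\\
&\le C\D(1+\tau^{-1/2})\tau^{-\gamma(m,k)}\|\varphi\|_m.
\end{split}
\end{equation}
Here the factor $|b|\le C\D\min\{1,\tau\}$ has cancelled the singularity $\tau^{-1}$ of the second derivatives. It follows that
\begin{equation}\label{R1}
\|R\|_k\le C\D\,\tau^{-1/2-\gamma(m,k)}\|\varphi\|_m\qquad\text{if }k<3.
\end{equation}
Indeed, for $\tau\le1$ this is \eqref{R0}. For $\tau\ge1$, let $1/k^*=1/k-1/3$. Compact support gives $\|R\|_k\le C\|R\|_{k^*}$, and we apply \eqref{R0} with $k^*$, using $\gamma(m,k^*)=\gamma(m,k)+1/2$.

Now define $U(t,s)$ and $Q(t,s)$ by transposition:
\[
\langle U(t,s)g,\varphi\rangle=\langle g,\Phi(s)\rangle,\qquad
\langle Q(t,s)g,\varphi\rangle=\langle g,R(s)\rangle .
\]
Take the conjugate exponents $k=a'<3$ and $m=r'$, for which $\gamma(m,k)=\gamma(a,r)$. Then \eqref{U0} and \eqref{U1} follow from \eqref{Phi}, \eqref{S0} and \eqref{S1}, and \eqref{Q} follows from \eqref{R1}. Real interpolation gives the weak versions.

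\smallskip
{\em The identity.} Let $g\in C_0^\infty(\Omega)^3$ and $u(\lambda)=T(\lambda,s)Pg$. The function $\Phi$ belongs to $C^1([0,t);L^2_\sigma)$ and takes values in the domain of $A$. Integrating by parts and using \eqref{LPhi}, whose gradient term is orthogonal to $u$, we find
\[
\frac d{d\lambda}\langle u,\Phi\rangle=\langle u,\mathcal L\Phi\rangle=\langle 1_Ku,R\rangle\qquad(s<\lambda<t).
\]
As $\lambda\to t$ we have $\Phi(\lambda)\to P\varphi$ in $L^2$, because $\|\Phi-\psi\|_2\le C|b|\,\|\psi\|_{W^{1,2}}\to0$. Integration over $(s,t)$ gives \eqref{param} applied to $g$. It extends to $g$ and $\Div G$ with $g,G\in L^a$ by density, since by \eqref{loc} and \eqref{Q} the integrand is at worst of order $(t-\lambda)^{-1/2}(\lambda-s)^{-1/2}$.
\end{proof}

\begin{remark}
If one grants the Lebesgue-space estimates of \cite{Hi18,Hi20}, Proposition \ref{drift} holds with $U=TP$ and $Q=0$. So Lemma \ref{meyer} and the next section, taken alone, replace the nonlinear part of \cite{GH}.
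\end{remark}

\section{Proof of Theorem \ref{main}}

Put $\alpha=1/2-\varepsilon$ and $1/p=1/3+1/q_0$. Then $q_0>6$, $2<p<3$, and
\[
\gamma(3,q_0)=\alpha,\qquad \gamma(p,3)=\varepsilon,\qquad \gamma(p,q_0)=1/2 .
\]
Define
\begin{align*}
\|w\|_X&=\sup_{t\ge0}\big\{\|w(t)\|_{3,\infty}+(1+t)^\alpha\|w(t)\|_{q_0,\infty}\big\},\\
\|G\|_Y&=\sup_{t\ge0}\,(1+t)^\alpha\|G(t)\|_{p,\infty},
\end{align*}
and let $X$ be the Banach space of all $w\in C_{w^*}([0,\infty);L^{3,\infty}_\sigma)$ with $\|w\|_X<\infty$.

\begin{lemma}\label{linear}
Let $g$ and $G$ be measurable, with $g(t)=0$ for $t\ge1$, $M:=\sup_t\|g(t)\|_{3,\infty}<\infty$ and $\|G\|_Y<\infty$. If $\D$ is smaller than a constant depending only on $\varepsilon$, $\Omega$ and $\mathcal T$, then
\[
z(t)=\int_0^tT(t,s)P\big(g(s)+\Div G(s)\big)\,ds
\]
belongs to $X$, and $\|z\|_X\le C(M+\|G\|_Y)$.
\end{lemma}

\begin{proof}
Both $g$ and $G$ are bounded in $L^2+L^4$. By \eqref{loc} and the strong continuity of $T$, the function $z$ is continuous in $L^2_\sigma+L^4_\sigma$. By Lemmas \ref{local} and \ref{meyer}, it is bounded in $L^{3,\infty}\cap L^{q_0,\infty}$ on every interval $[0,N]$. In particular, it is weak* continuous in $L^{3,\infty}_\sigma$.

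By \eqref{param} and Fubini's theorem, $z=z_1+z_2+z_3$, where
\begin{gather*}
z_1(t)=\int_0^tU(t,s)g(s)\,ds,\qquad z_2(t)=\int_0^tU(t,s)\Div G(s)\,ds,\\
z_3(t)=\int_0^tQ(t,s)1_Kz(s)\,ds .
\end{gather*}
From \eqref{U0} we get $\|z_1(t)\|_{3,\infty}\le CM$ and
\[
\|z_1(t)\|_{q_0,\infty}\le CM\int_0^{\min\{1,t\}}(t-s)^{-\alpha}\,ds\le CM(1+t)^{-\alpha}.
\]
By \eqref{U1}, the integrand $y(s)$ of $z_2(t)$ satisfies
\begin{equation}\label{y}
\|y(s)\|_{r,\infty}\le C\|G\|_Y(1+s)^{-\alpha}(t-s)^{-1/2-\gamma(p,r)}\qquad(p\le r<\infty).
\end{equation}
Taking $r=3$ gives
\[
\|z_2(t)\|_{3,\infty}\le C\|G\|_Y\int_0^ts^{-1/2+\varepsilon}(t-s)^{-1/2-\varepsilon}\,ds\le C\|G\|_Y .
\]
Taking $r=q_0$ on $(0,t/2)$, and applying Lemma \ref{meyer} on $(t/2,t)$, gives
\[
\|z_2(t)\|_{q_0,\infty}\le C\|G\|_Y\Big(\frac1t\int_0^{t/2}\frac{ds}{(1+s)^{\alpha}}+\frac1{(1+t)^{\alpha}}\Big)\le \frac{C\|G\|_Y}{(1+t)^{\alpha}}.
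\]
Finally, $\|1_Kz\|_{p,\infty}\le|K|^{1/3}\|z\|_{q_0,\infty}$. So by \eqref{Q} the integrand of $z_3$ also satisfies \eqref{y}, with $\D\|z\|_X$ in place of $\|G\|_Y$. Altogether,
\[
\|z\|_X\le C(M+\|G\|_Y)+C\D\|z\|_X .
\]
The same inequality holds, with the same constant, when the supremum defining $\|z\|_X$ is restricted to $[0,N]$, where it is finite. If $C\D\le1/2$, we absorb the last term and let $N\to\infty$.
\end{proof}

\noindent{\em Existence.} We have $F0=0$ and, pointwise,
\begin{equation}\label{F}
|Fw-F\widetilde w|\le C(|w|+|\widetilde w|+|v|)\,|w-\widetilde w| .
\end{equation}
H\"older's inequality and \eqref{vf} therefore give
\[
\|Fw-F\widetilde w\|_Y\le C(\|w\|_X+\|\widetilde w\|_X+\D)\,\|w-\widetilde w\|_X .
\]
By Lemma \ref{linear} and \eqref{vf}, $\|w_0\|_X\le C_0(1+|h'|_0)\D$. If $\delta$ in \eqref{small} is small, the same lemma shows that the right-hand side of \eqref{int-eq} has Lipschitz constant at most $1/2$ on the closed ball of radius $2C_0(1+|h'|_0)\D$ in $X$. It therefore maps this ball into itself. The fixed point $w$ is weak* continuous and satisfies item 3.

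By \eqref{interpo}, $w$ and $v$ are bounded in $L^6$, so $Fw$ is bounded in $L^3$. By \eqref{loc}, the integral containing $Fw$ is then a Bochner integral in $L^3_\sigma\subset L^{3,\infty}_\sigma$, and $\|w(t)\|_{3,\infty}=O(t+t^{1/2})$ as $t\to0$. This proves items 1 and 2.

\medskip\noindent{\em Decay.} The rate in $L^{q_0,\infty}$ is part of the definition of $X$. For $t\ge1$, the evolution property gives
\[
w(t+1)=T(t+1,t)w(t)-\int_t^{t+1}T(t+1,s)P\Div(Fw)(s)\,ds .
\]
Since $v$ and $w$ are bounded in $L^{q_0,\infty}$, we have $\|Fw\|_{q_0/2,\infty}\le C\|w\|_{q_0,\infty}$. Lemma \ref{local}, with $N=1$ and $r=\infty$, now yields
\[
\|w(t+1)\|_\infty\le C\Big(1+\int_0^1\tau^{-1/2-2\varepsilon}\,d\tau\Big)\sup_{s\ge t}\|w(s)\|_{q_0,\infty}=O(t^{-\alpha}).
\]
The integral converges because $\varepsilon<1/4$. The remaining rates in \eqref{decay} follow from \eqref{interpo}, with $(r_0,r_1)=(3,q_0)$ and $(q_0,\infty)$.

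\medskip\noindent{\em Uniqueness.} Let $w$ and $\widetilde w$ be solutions bounded by $\delta_0$ in $L^{3,\infty}$. Suppose that they agree up to an integer time $n\ge0$, as they do for $n=0$. For $n\le t\le n+1$,
\[
w(t)-\widetilde w(t)=-\int_n^tT(t,s)P\Div(Fw-F\widetilde w)(s)\,ds .
\]
Let $\mu$ be the supremum of $\|w-\widetilde w\|_{3,\infty}$ on $[n,n+1]$. Apply Lemma \ref{local} with $N=1$ and $a=3/2$, then Lemma \ref{meyer} with the exponents $3/2$ and $3$, and then \eqref{F}. This gives
\[
\mu\le C\sup_{[n,n+1]}\|Fw-F\widetilde w\|_{3/2,\infty}\le c_*(\delta_0+\D)\,\mu,
\]
where $c_*$ depends only on $\Omega$ and $\mathcal T$. Choose $\delta_0=1/(4c_*)$, and decrease $\delta$ so that $\delta\le\delta_0$ and $2C_0\delta\le\delta_0$. Then $\mu=0$, and $w=\widetilde w$ by induction on $n$. This proves Theorem \ref{main}.\qed

\end{document}
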